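\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainquestion}{Main Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
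\newcommand{\bDe}{\boldsymbol{\Delta}}
\newcommand{\legen}{\le_w^*}
\newcommand{\ltgen}{<_w^*}
\newcommand{\eqgen}{\equiv_w^*}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Generic Muchnik degrees of expansions of Baire space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the computing power of expansions of Baire space, and of the field of real numbers, under generic Muchnik reducibility. We show that an expansion has the same degree as Baire space exactly when all of its existentially definable relations are Borel, and that it lies below the Borel complete degree exactly when they are all $\bDe^1_2$. We use this to settle a question left open by Andrews, Miller, Schweber, and Soskova: can an expansion lie strictly between these two degrees? No Borel expansion can, and under $\bDe^1_2$ Wadge determinacy no expansion at all can. On the other hand, if $V=L$, then there are continuum many intermediate degrees of expansions by unary predicates. We also show that, under projective determinacy, the degrees of expansions by finitely many projective relations are exactly the finite jumps of Baire space. Finally, we construct, in $\ZFC$, a Borel structure of intermediate degree.
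\end{abstract}

\maketitle

\section{Introduction}

To compare two countable structures in computability theory, one asks whether every copy of the first computes a copy of the second. Many classical structures, beginning with the real field, are uncountable, and so have no copies to compute with. Schweber proposed comparing such structures after forcing has made them countable.

\begin{definition}[Schweber; see \cite{KMS16}]
Let $\M$ and $\N$ be structures in $V$. Then $\M$ is {\em generically Muchnik reducible} to $\N$, written $\M\legen\N$, if, in a generic extension where both are countable, every copy of $\N$ with domain $\om$ computes a copy of $\M$.
\end{definition}

Knight, Montalb\'an, and Schweber \cite{KMS16} showed, using Shoenfield absoluteness, that the choice of extension does not matter. Much of the later work on this reducibility concerns the following structure.

\begin{definition}
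{\em Baire space} is the structure $\B=(\baire;(U_\sigma)_{\sigma\in\om^{<\om}})$, where $U_\sigma$ is the set of $x$ extending $\sigma$. An {\em expansion} is a structure in $V$ obtained by adding countably many relations or functions to $\B$. An {\em existential relation} of a structure is a relation defined in it by a finitary existential formula.
\end{definition}

(The usual presentation, with predicates for $x(n)=m$, has the same copies up to Turing equivalence. Every expansion of the ordered field of reals $\R$ can be regarded as an expansion of $\B$; see Example \ref{ex:field}.)

Downey, Greenberg, and Miller \cite{DGM16} proved that $\R\eqgen\B$. Igusa, Knight, and Schweber \cite{IKS17} proved that o-minimal expansions of $\R$, and expansions by an analytic function, are no stronger. Andrews, Knight, Kuyper, Miller, and Soskova \cite{AKKMS23} extended this to expansions by continuous functions. They also found a Borel structure $\BC$ that is strictly above $\B$ and to which every Borel structure reduces. Its degree is called the {\em Borel complete degree}.

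Andrews, Miller, Schweber, and Soskova \cite{AMSS24} then studied the interval between $\B$ and $\BC$. They constructed a structure strictly inside it. They also proved, assuming $\bDe^1_2$ Wadge determinacy, that no expansion by unary relations or by closed relations is strictly inside it. This left the general case open.

\begin{mainquestion}
Is there an expansion $\M$ of Baire space with $\B\ltgen\M\ltgen\BC$?
\end{mainquestion}

We begin by determining which expansions lie below each end of the interval. We prove, in $\ZFC$:

\begin{theorem}\label{thm:criterion}
Let $\M$ be an expansion. Then $\M\eqgen\B$ if and only if every existential relation of $\M$ is Borel, and $\M\legen\BC$ if and only if every existential relation of $\M$ is $\bDe^1_2$.
\end{theorem}

The results quoted above on structures equivalent to $\R$ follow at once from this theorem (Section \ref{sec:examples}). It also leads to an answer to the Main Question.

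\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Every expansion by Borel relations is equivalent to $\B$ or to $\BC$.
\item If $\bDe^1_2$ Wadge determinacy holds, then no expansion is strictly between $\B$ and $\BC$.
\item If $V=L$, then there is an expansion by one unary predicate strictly between $\B$ and $\BC$. In fact, $(\mathcal{P}(\om),\subseteq)$ embeds into the degrees of unary expansions strictly below $\BC$.
\end{enumerate}
\end{theorem}

Thus the Main Question is independent of $\ZFC$, granting the consistency of the determinacy hypothesis. Part (3) also shows that this hypothesis cannot simply be dropped from the theorem of \cite{AMSS24} on unary expansions.

With more determinacy, the picture extends beyond $\BC$. Let $\B_0=\B$, and for $n\ge1$ let $\B_n$ be the expansion of $\B$ by all lightface $\Pi^1_{n-1}$ relations, where $\Pi^1_0$ means $\Pi^0_1$. We will see that $\B_1\eqgen\BC$, and that $\B_{n+1}$ has the degree of the jump of $\B_n$.

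\begin{theorem}\label{thm:hierarchy}
Under projective determinacy, every expansion by finitely many projective relations is equivalent to exactly one of
\[\B_0\ltgen\B_1\ltgen\B_2\ltgen\cdots.\]
If the axiom of determinacy holds in $L(\RR)$, then the degrees of the expansions of $\B_1$ that lie in $L(\RR)$ are well-ordered.
\end{theorem}

We close by showing that Theorem \ref{thm:main}(1) depends on the structure being an expansion, and not only on its being Borel.

\begin{theorem}\label{thm:borel}
There is a Borel structure strictly between $\B$ and $\BC$.
\end{theorem}

Our non-reductions use the complexity profiles of \cite{AMSS24}, which we review in Section \ref{sec:pointclass}. The new ingredient, in Section \ref{sec:copies}, is a general method for producing reductions. After the collapse, a structure from $V$ is the union of a chain of existentially closed substructures that are countable in $V$. Each of these is coded by a single ground model real, and so is computable from any copy of $\B$. It turns out to be enough to guess such a chain in the limit.

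\section{The pointclass of an expansion}\label{sec:pointclass}

\subsection{Basic properties}

Fix a generic extension $V[G]$ in which the continuum of $V$ is countable. Throughout, $\baire$, its subsets, and pointclasses such as $\bSi^1_n$ are those of $V$; we never reinterpret a set in $V[G]$. A {\em copy} of a structure lives in $V[G]$, has domain $\om$, and is identified with its atomic diagram. Each language comes with an enumeration of its symbols for which the arities are computable. We replace functions by their graphs, which changes neither the degree nor the existential relations.

Let $Y$ be a copy of an expansion. Each $n\in\om$ corresponds to a real $g_n$, which can be read off from the predicates $U_\sigma$. So $(g_n)_{n\in\om}$ is a $Y$-computable list of all of $\baire$. We call it the {\em listing} of $Y$. In particular, $Y$ computes every real of $V$.

An infinitary formula is $\Pi_1$ if it is a countable conjunction of finitary universal formulas. It is $\Sigma_2$ if it is a countable disjunction of formulas $\exists\bar y\,\pi(\bar x,\bar y)$ with $\pi$ a $\Pi_1$ formula. The higher levels are defined similarly. All formulas belong to $V$ and have finitely many free variables.

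\begin{definition}
For an expansion $\M$, let $\bSi(\M)$ be the class of relations on $\baire$ defined in $\M$ by $\Sigma_2$ formulas. Let $\bDe(\M)$ be the class of relations $A$ such that both $A$ and its complement are in $\bSi(\M)$.
\end{definition}

\begin{lemma}\label{lem:closure}
Let $\M$ be an expansion.
\begin{enumerate}
\item $\bSi(\M)$ contains the analytic sets, and is closed under countable unions, finite intersections, projections, and continuous preimages. Allowing parameters in the formulas does not enlarge it.
\item Every existential relation of $\M$ is in $\bDe(\M)$.
\item If every existential relation of $\M$ is $\bDe^1_{n+1}$, then $\bSi(\M)\subseteq\bSi^1_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Closure under countable unions, finite intersections, and projections is clear from the form of the formulas. A closed subset of $(\baire)^k$ is defined by the conjunction of the formulas $\neg(U_{\sigma_1}(x_1)\wedge\dots\wedge U_{\sigma_k}(x_k))$ over all basic boxes that miss it. This gives the analytic sets. Since graphs of continuous functions and singletons are closed, it also gives the rest of (1).

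For (2), an existential formula is $\Sigma_2$, and its negation is $\Pi_1$. For (3), note that $\bSi^1_{n+1}$ is closed under countable intersections, projections, and countable unions.
\end{proof}

The class $\bSi(\M)$ is the second level of the complexity profile of $\M$ on Baire space, in the sense of \cite{AMSS24}. The two lemmas below are essentially from there (for $n\le1$, in the case of Lemma \ref{lem:Bn}). We include the short proofs, which rest on the following classical result.

\begin{theorem}[Ash, Knight, Manasse, and Slaman \cite{AKMS89}; Chisholm \cite{Chi90}]\label{thm:AKMS}
Let $A$ be a relation on a countable structure $\N$, and let $n\ge1$. If the image of $A$ in every copy $Y$ of $\N$ is $\Sigma^0_n(Y)$, then $A$ is defined in $\N$ by a computable $\Sigma_n$ formula with finitely many parameters.
\end{theorem}

We apply this in $V[G]$. The resulting formula is computable, so it lies in $V$, and it defines the same relation there.

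\begin{lemma}\label{lem:invariance}
Let $\M$ and $\N$ be expansions.
\begin{enumerate}
\item If $A\in\bSi(\N)$, and $Y$ is a copy of $\N$ with listing $(g_n)$, then the set of $(n_1,\dots,n_k)$ with $(g_{n_1},\dots,g_{n_k})\in A$ is $\Sigma^0_2(Y)$.
\item If $\M\legen\N$, then $\bSi(\M)\subseteq\bSi(\N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula defining $A$ is coded by a real of $V$, which $Y$ computes. This gives (1).

For (2), let $A\in\bSi(\M)$, and let $Y$ be a copy of $\N$ with listing $(g_n)$. Then $Y$ computes a copy of $\M$, with listing $(f_m)$, say. By (1), membership in $A$ is $\Sigma^0_2(Y)$ in terms of $f$-indices. The relation $f_m=g_n$ is $\Pi^0_1(Y)$, so membership in $A$ is also $\Sigma^0_2(Y)$ in terms of $g$-indices. By Theorem \ref{thm:AKMS} and Lemma \ref{lem:closure}(1), $A\in\bSi(\N)$.
\end{proof}

\subsection{The structures $\B_n$}

We will use the following observation more than once. Suppose that all relation symbols of a structure are unary, and that every quantifier-free formula in one variable defines a set that is empty or infinite. Then the structure eliminates quantifiers. Indeed, consider $\exists y\,\psi(\bar x,y)$, where $\psi$ is a conjunction of literals. If some conjunct is $y=x_i$, we substitute $x_i$ for $y$. Otherwise, the conjuncts involving $y$ can be satisfied either for all $\bar x$ or for none.

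\begin{lemma}\label{lem:Bn}
The existential relations of $\B_n$ are $\bDe^1_{n+1}$, and $\bSi(\B_n)=\bSi^1_{n+1}$.
\end{lemma}

\begin{proof}
The observation applies to $\B_0$, so its existential relations are Borel. For $n\ge1$, the quantifier-free relations of $\B_n$ are $\bDe^1_n$, so the existential ones are $\bSi^1_n$. Hence $\bSi(\B_n)\subseteq\bSi^1_{n+1}$, by Lemma \ref{lem:closure}(3).

For $n=0$, the reverse inclusion is part of Lemma \ref{lem:closure}(1). For $n\ge1$, every lightface $\Sigma^1_n$ relation is existential in $\B_n$, so every lightface $\Pi^1_n$ relation is in $\bSi(\B_n)$. Taking sections and projections, we obtain all of $\bSi^1_{n+1}$.
\end{proof}

\section{Building copies}\label{sec:copies}

\subsection{Chains given in the limit}

We first prove a lemma about countable structures. It is a relative of the results on strong jump inversion in \cite{CFH18}, and is proved by a finite injury argument. Call a map between structures {\em existentially closed} if it preserves finitary existential formulas in both directions. Such a map is an embedding.

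\begin{lemma}\label{lem:chain}
Let $Y\subseteq\om$, and fix a relational language. Let $(\C_n,d_n)_{n\in\om}$ be a uniformly $Y$-computable sequence, where $\C_n$ is a structure with domain $\om$ and $d_n\colon\om\to\om$. Let $k\mapsto n(k)$ be computable from $Y'$, and put $\A_k=\C_{n(k)}$ and $e_k=d_{n(k)}$. Suppose that $e_k\colon\A_{k-1}\to\A_k$ is existentially closed for every $k\ge1$. Then $Y$ computes a copy of the direct limit of the $\A_k$.
\end{lemma}

\begin{proof}
The idea is to commit to a finite piece of diagram only after finding it in {\em all} of the structures currently guessed. When a guess changes, we can then fall back on the previous level.

Let $n(k,s)$ be a $Y$-computable approximation to $n(k)$, with $n(0,s)=n(0)$ for all $s$. Write $\A_k[s]=\C_{n(k,s)}$ and $e_k[s]=d_{n(k,s)}$. Fix a computable enumeration $(j_k,b_k)_{k\ge1}$ of $\om\times\om$ with $j_k\le k$. Let $t_k\in\A_k$ be the image of the element $b_k$ of $\A_{j_k}$ under $e_k\circ\dots\circ e_{j_k+1}$, and define $t_k[s]$ in the same way from the guesses at stage $s$. Every element of the direct limit is represented by some $t_k$.

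A {\em diagram} is a structure $D$ whose domain is a finite initial segment of $\om$, in a finite initial segment of the language. A {\em realization} of $D$ in a structure $\C$ is an embedding of $D$ into the corresponding reduct of $\C$.

At the end of stage $s$ we have a diagram $D$, a {\em height} $m$, numbers $l_0\le\dots\le l_m\le|D|$, and maps $h_0,\dots,h_m$ such that:
\begin{enumerate}
\item[(a)] $h_k$ is a realization of $D$ in $\A_k[s]$, for $k\le m$;
\item[(b)] $h_k(i)=e_k[s](h_{k-1}(i))$, for $1\le k\le m$ and $i<l_{k-1}$.
\end{enumerate}
We refer to $(l_k,h_k)$ as {\em level} $k$. We start with the empty diagram and $m=l_0=0$. At stage $s+1$ there are two cases.

\smallskip
{\em Case 1: $n(k,s+1)\ne n(k,s)$ for some $k\le m$.} For the least such $k$, which is not $0$, discard levels $k,\dots,m$. Leave $D$ and the lower levels unchanged.

\smallskip
{\em Case 2: otherwise.} We try to create level $m+1$. Let $h=e_{m+1}[s+1]\circ h_m$. If $h$ is not a realization of $D$ in $\A_{m+1}[s+1]$, do nothing. If it is, extend $h$ to $h^+$ by sending the next unused number to $t_{m+1}[s+1]$, unless this element is already in the range, in which case $h^+=h$. Add the next symbol to the language of $D$, if there is one. Let $D^+\supseteq D$ be the diagram in this language of which $h^+$ is a realization.

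Now look, for each $k\le m$, for a realization $h_k^+$ of $D^+$ in $\A_k[s+1]$ that takes values below $s$ and agrees with $h_k$ below $l_k$. If one of these searches fails, do nothing. If all succeed, replace $D$ by $D^+$ and each $h_k$ by $h_k^+$, and create level $m+1$ with $h_{m+1}=h^+$ and $l_{m+1}=|D^+|$.

\smallskip
Both cases preserve (a) and (b). The diagram never shrinks, and while level $k$ is present, neither $l_k$ nor $h_k\restriction l_k$ changes. The key point is the following.

\begin{quote}
{\em Claim:} Suppose that the height at stage $s$ is $m$, and that $n(k,s')=n(k)$ for all $k\le m+1$ and $s'\ge s$. Then level $m+1$ is created at a later stage.
\end{quote}

Until it is created, we remain in Case 2 and nothing changes. Since $e_{m+1}$ is an embedding, $h$ is a realization of $D$, and every attempt uses the same $h^+$ and $D^+$. Fix $k\le m$, and let $e=e_{m+1}\circ\dots\circ e_{k+1}$. By (b), $h^+(i)=e(h_k(i))$ for $i<l_k$. So the map $e\circ h_k\restriction l_k$ extends to a realization of $D^+$ in $\A_{m+1}$. This is an existential statement about its values, and $e$ is existentially closed. Hence $h_k\restriction l_k$ extends to a realization of $D^+$ in $\A_k$. All the searches therefore succeed once the stage is large enough, which proves the claim.

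It follows by induction on $k$ that level $k$ is eventually present forever. Indeed, take a stage after which level $k-1$ is always present and the guesses at levels $\le k$ never change. After this stage level $k$ cannot be discarded, and if it is absent, the claim applies.

From now on, $l_k$ and $h_k\restriction l_k$ denote the final values. When level $k\ge 1$ is created for the last time, the guesses at levels $\le k$ are already correct, since any later change would discard it. So $t_k=h_k(i)$ for some $i<l_k$.

Let $D_\infty$ be the union of the diagrams. Case 2 succeeds infinitely often, so $D_\infty$ is a structure in the full language. Level $k$ is created no earlier than stage $k$, so each $i\in D_\infty$ is below $l_k$ for all large $k$. Send $i$ to the element of the direct limit represented by $h_k(i)$, for any $k$ with $i<l_k$. This map is well defined by (b), and is an embedding by (a). It is onto because its range includes every $t_k$. Thus $D_\infty$ has domain $\om$, and is a $Y$-computable copy of the direct limit.
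\end{proof}

\subsection{The criterion}

We now apply the lemma to uncountable structures. Note that the structure $\M$ in the next result need not include the predicates $U_\sigma$.

\begin{proposition}\label{prop:reduce}
Let $\Gamma$ be a class of relations on $\baire$ that contains the Borel sets and is closed under continuous preimages, countable unions, and countable intersections. Let $\M$ be a structure with domain $\baire$ such that all existential relations of $\M$, and their complements, are in $\Gamma$. If $\N$ is an expansion with $\Gamma\subseteq\bSi(\N)$, then $\M\legen\N$.
\end{proposition}

\begin{proof}
Using a computable surjection, let each $c\in\baire$ code a triple $(u^c,\C^c,d^c)$. Here $u^c=(u^c_i)_{i\in\om}$ is a sequence of reals, $\C^c$ is a structure with domain $\om$ in the language of $\M$, and $d^c\colon\om\to\om$. Say that $c$ is {\em good} if $i\mapsto u^c_i$ is an existentially closed map from $\C^c$ to $\M$; that is, if
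\[
\C^c\models\varphi(i_1,\dots,i_k)\iff\M\models\varphi(u^c_{i_1},\dots,u^c_{i_k})
\]
for all existential $\varphi$ and all $i_1,\dots,i_k\in\om$. For fixed $\varphi$ and $i_1,\dots,i_k$, the left side is a Borel condition on $c$, while the right side and its negation define sets in $\Gamma$. So the set of good codes is a countable intersection of sets in $\Gamma$, and is in $\Gamma$.

Let $S(c,x,c')$ say that $c'$ is good, that $x$ occurs in $u^{c'}$, and that $u^{c'}_{d^{c'}(i)}=u^c_i$ for all $i$. Then $S\in\Gamma\subseteq\bSi(\N)$. By the L\"owenheim--Skolem theorem, applied in $V$, there is a good code, and for every good $c$ and every $x$ there is $c'$ with $S(c,x,c')$. If $c$ is good and $S(c,x,c')$ holds, then $d^{c'}\colon\C^c\to\C^{c'}$ is existentially closed.

Let $Y$ be a copy of $\N$, with listing $(g_n)$. Fix $n(0)$ with $g_{n(0)}$ good. By Lemma \ref{lem:invariance}(1), $Y'$ can enumerate the triples of indices that satisfy $S$. So $Y'$ can find, successively, numbers $n(k+1)$ with
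\[
S(g_{n(k)},\,g_k,\,g_{n(k+1)}).
\]
The sequence $(\C^{g_n},d^{g_n})_{n\in\om}$ is uniformly $Y$-computable, so Lemma \ref{lem:chain} applies. The maps $u^{g_{n(k)}}$ embed the direct limit into $\M$. This embedding is onto, since $g_k$ occurs in $u^{g_{n(k+1)}}$. Hence $Y$ computes a copy of $\M$.
\end{proof}

\begin{theorem}\label{thm:levels}
Let $\M$ be an expansion, and let $n\ge0$.
\begin{enumerate}
\item $\M\legen\B_n$ if and only if every existential relation of $\M$ is $\bDe^1_{n+1}$.
\item $\B_n\legen\M$ if and only if $\bPi^1_n\subseteq\bSi(\M)$.
\end{enumerate}
Moreover, $\B_n\ltgen\B_{n+1}$, and $\B_1\eqgen\BC$.
\end{theorem}

\begin{proof}
If $\M\legen\B_n$, then $\bSi(\M)\subseteq\bSi^1_{n+1}$ by Lemmas \ref{lem:invariance} and \ref{lem:Bn}. So the existential relations of $\M$ are $\bDe^1_{n+1}$, by Lemma \ref{lem:closure}(2). The converse is Proposition \ref{prop:reduce} with $\Gamma=\bSi^1_{n+1}$ and $\N=\B_n$.

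If $\B_n\legen\M$, then $\bPi^1_n\subseteq\bSi(\B_n)\subseteq\bSi(\M)$. Conversely, if $\bPi^1_n\subseteq\bSi(\M)$, then taking projections gives $\bSi^1_{n+1}\subseteq\bSi(\M)$. Now apply Proposition \ref{prop:reduce} to the structure $\B_n$, with $\Gamma=\bSi^1_{n+1}$.

Part (1) gives $\B_n\legen\B_{n+1}$, and this is strict because $\bSi^1_{n+1}\ne\bSi^1_{n+2}$. Since $\B_1$ is a Borel structure, $\B_1\legen\BC$. Finally, after applying a Borel isomorphism, we may assume that $\BC$ has domain $\baire$ and Borel relations. Its existential relations are then analytic, so $\BC\legen\B_1$ by Proposition \ref{prop:reduce} with $\Gamma=\bSi^1_2$.
\end{proof}

Theorem \ref{thm:criterion} consists of the cases $n=0$ and $n=1$ of part (1).

\begin{remark}
The {\em jump} of a structure is its expansion by all relations defined by computable $\Sigma_1$ formulas. The existential relations of the jump of $\B_n$ are $\bSi^1_{n+1}$, and they include all lightface $\Sigma^1_{n+1}$ relations. By Theorem \ref{thm:levels}, this jump is equivalent to $\B_{n+1}$.
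\end{remark}

\subsection{Examples}\label{sec:examples}

\begin{example}\label{ex:field}
Let $I_{\langle m\rangle}$, for $m\in\om$, effectively enumerate the intervals $[z,z+1)$ with $z\in\mathbb{Z}$. Given $I_\sigma=[p,q)$, let
\[
I_{\sigma^\frown m}=\bigl[\,q-2^{-m}(q-p),\ q-2^{-m-1}(q-p)\,\bigr).
\]
These intervals partition $I_\sigma$, their closures lie inside $I_\sigma$, and they are at most half as long. So sending $x$ to the point of $\bigcap_{n\ge1} I_{x\restriction n}$ is a Borel isomorphism from $\baire$ onto $\RR$. It takes $U_\sigma$ to $I_\sigma$, which is uniformly quantifier-free definable in $\R$. Adding predicates for the $I_\sigma$ thus turns any expansion of $\R$ into an expansion of $\B$, with the same degree and the same existential relations.

The existential relations of $\R$ itself are semialgebraic, and we recover $\R\eqgen\B$. It follows that {\em an expansion of $\R$ is equivalent to $\R$ if and only if its existential relations are Borel.} This covers all o-minimal expansions, by cell decomposition.
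\end{example}

\begin{example}
Expand $\R$ by countably many relations that are both $F_\sigma$ and $G_\delta$. Every quantifier-free relation is then $\sigma$-compact, and so is every existential relation. Hence the expansion is equivalent to $\R$. Taking the relations to be graphs of continuous functions, we obtain the main theorem of \cite{AKKMS23}.
\end{example}

\section{Between Baire space and the Borel complete degree}

In this section, we prove Theorems \ref{thm:main} and \ref{thm:hierarchy}. By Theorem \ref{thm:levels}, an expansion $\M\legen\BC$ is intermediate exactly when it has a non-Borel existential relation and yet $\bPi^1_1\not\subseteq\bSi(\M)$. It remains to see whether this can happen.

\subsection{Borel expansions}

Here no determinacy is needed.

\begin{lemma}\label{lem:coanalytic}
If $\bSi(\M)$ contains a coanalytic set that is not Borel, then $\bPi^1_1\subseteq\bSi(\M)$.
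\end{lemma}

\begin{proof}
Let $P$ be such a set. Choose a continuous map $x\mapsto T_x$ to trees on $\om$ such that $x\in P$ if and only if $T_x$ is well-founded. Since $P$ is not Borel, the ranks of the trees $T_x$, for $x\in P$, are unbounded in $\om_1$. So a tree $T$ is well-founded if and only if there are $x\in P$ and a map from $T$ to $T_x$ that preserves strict extension. The existence of such a map is an analytic condition on $(T,x)$. By Lemma \ref{lem:closure}(1), the set of well-founded trees is in $\bSi(\M)$, and every coanalytic set is a continuous preimage of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The existential relations of a Borel expansion $\M$ are analytic, so $\M\legen\BC$. If they are all Borel, then $\M\eqgen\B$. Otherwise, the complement of one of them satisfies the hypothesis of Lemma \ref{lem:coanalytic}. Then $\BC\legen\M$, by Theorem \ref{thm:levels}(2).
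\end{proof}

\subsection{Assuming determinacy}

Write $A\le_W A'$ if $A$ is a continuous preimage of $A'$. Wadge determinacy for a pointclass closed under complements gives {\em Wadge's lemma}: for $A$ and $A'$ in the class, either $A\le_W A'$ or $A'\le_W\neg A$ (see \cite[21.E]{Kec95}). As in \cite{AMSS24}, we use it to pass from a complicated set to a complete one.

\begin{proposition}\label{prop:step}
Let $n\ge1$, and assume Wadge's lemma for $\bDe^1_{n+1}$ sets. If $\M\legen\B_n$ is an expansion, then either $\M\legen\B_{n-1}$ or $\M\eqgen\B_n$.
\end{proposition}

\begin{proof}
The existential relations of $\M$ are $\bDe^1_{n+1}$. If they are all $\bDe^1_n$, then $\M\legen\B_{n-1}$. Otherwise, there is a set $A\notin\bSi^1_n$ that is an existential relation or the complement of one. In either case, $A\in\bSi(\M)\cap\bDe^1_{n+1}$. Let $P$ be any $\bPi^1_n$ set. We cannot have $A\le_W\neg P$, so $P\le_W A$, and hence $P\in\bSi(\M)$. By Theorem \ref{thm:levels}(2), $\B_n\legen\M$.
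\end{proof}

The case $n=1$ is Theorem \ref{thm:main}(2). To go beyond the projective sets, we need one more fact. It holds in $\ZFC$, and says that for expansions of $\B_1$ the pointclass is a complete invariant of the degree.

\begin{proposition}\label{prop:complete}
Let $\M$ be an expansion of $\B$, and let $\N$ be an expansion of $\B_1$. The following are equivalent:
\begin{enumerate}
\item $\M\legen\N$;
\item $\bSi(\M)\subseteq\bSi(\N)$;
\item every existential relation of $\M$ is in $\bDe(\N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:invariance} and \ref{lem:closure}, (1) implies (2), and (2) implies (3). To get (1) from (3), we apply Proposition \ref{prop:reduce} with $\Gamma=\bSi(\N)$. We must check that this class is closed under countable intersections.

Let $y\mapsto((y)_i)_{i\in\om}$ be the usual homeomorphism of $\baire$ with $(\baire)^\om$. The graph of each map $y\mapsto(y)_i$ is a relation of $\B_1$. So substituting $(y)_i$ for a variable in a $\Pi_1$ formula gives, up to equivalence in $\N$, a $\Pi_1$ formula. A $\Sigma_2$ formula $\bigvee_{j\in\om}\exists y_1\cdots\exists y_{l_j}\,\pi_j(\bar x,y_1,\dots,y_{l_j})$ is equivalent to
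\[
\exists y\bigwedge_{j\in\om}\Bigl(U_{\langle j\rangle}((y)_0)\rightarrow\pi_j\bigl(\bar x,(y)_1,\dots,(y)_{l_j}\bigr)\Bigr),
\]
which has the form $\exists y\,\pi(\bar x,y)$ with $\pi$ a $\Pi_1$ formula. A conjunction $\bigwedge_i\exists y\,\pi_i(\bar x,y)$ of such formulas is equivalent to $\exists y\bigwedge_i\pi_i(\bar x,(y)_i)$, which is again $\Sigma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hierarchy}]
Let $\M$ be an expansion by finitely many projective relations. Its existential relations all lie in a single projective class, so $\M\legen\B_n$ for some $n$. Take the least such $n$. If $n=0$, then $\M\eqgen\B_0$. If $n\ge1$, then $\M\eqgen\B_n$ by Proposition \ref{prop:step}.

Now assume determinacy in $L(\RR)$. Wadge's lemma holds for the sets of reals in $L(\RR)$, and by the Martin--Monk theorem their Wadge degrees are well-founded (see \cite{VW78}). If $\M\in L(\RR)$, then every set in $\bSi(\M)$ is in $L(\RR)$, since its defining formula is coded by a real.

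Let $\M,\N\in L(\RR)$ be expansions of $\B_1$ with $\M\not\legen\N$. By Proposition \ref{prop:complete}, there is $A\in\bDe(\M)\setminus\bSi(\N)$. For each $A'\in\bSi(\N)$ we have $A\not\le_W A'$, so $A'\le_W\neg A$, and $A'\in\bSi(\M)$. Hence $\N\legen\M$, and the degrees are linearly ordered.

Given a strictly descending sequence $(\M_i)$, choose $A_i\in\bDe(\M_i)\setminus\bSi(\M_{i+1})$. Then $A_i$ reduces neither to $A_{i+1}$ nor to $\neg A_{i+1}$. By Wadge's lemma, the Wadge ranks of the $A_i$ strictly decrease, which is impossible.
\end{proof}

\subsection{Assuming $V=L$}

We now build intermediate expansions by diagonalizing against all $\Sigma_2$ definitions. Theorem \ref{thm:main}(3) follows from the next result, since $\M_\emptyset=\B$.

\begin{theorem}\label{thm:L}
Assume $V=L$. There are sets $R_i\subseteq\baire$, for $i\in\om$, such that the structures $\M_S=(\B,(R_i)_{i\in S})$, for $S\subseteq\om$, satisfy
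\[
\M_S\ltgen\BC\qquad\text{and}\qquad \M_S\legen\M_T\iff S\subseteq T.
\]
\end{theorem}

\begin{proof}
We construct a function $r\colon\baire\to2^\om$, and let $R_i=\{x:r(x)(i)=1\}$. A {\em condition} is a countable partial function from $\baire$ to $2^\om$. Fix a coanalytic set $W\subseteq\baire$ that is not analytic.

A {\em scheme} is a sequence $C=(C_j)_{j\in\om}$ of Borel sets $C_j\subseteq(\baire\times2^\om)^{j+1}$. For a partial function $p$, let $C(p)$ be the set of $x_0$ for which there are $j$ and $x_1,\dots,x_j$ with $x_0,\dots,x_j\in\dom p$ and
\[
\bigl((x_0,p(x_0)),\dots,(x_j,p(x_j))\bigr)\in C_j.
\]
For a condition $p$, let $C[p]$ be the union of the sets $C(q)$, where $q$ ranges over the extensions of $p$ by finitely many points. This set is analytic: $x_0\in C[p]$ says that some tuple in some $C_j$ begins with the real $x_0$, and that its pairs, together with $p$, form a function. Note that
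\[
C(p)\subseteq C(r)\subseteq C[p]\qquad\text{for every total } r\supseteq p.
\]
As $p$ grows, $C(p)$ grows and $C[p]$ shrinks.

Let $C^i$ be the scheme obtained by taking the preimage of each $C_j$ under the map that resets the $i$th bit of every $2^\om$-coordinate to $0$. Thus $C^i$ ignores these bits. Say that a condition $q$ {\em settles} $C$ if:
\begin{enumerate}
\item[(i)] $C(q)\not\subseteq W$ or $C[q]\subseteq W$; and
\item[(ii)] for each $i$ there is $x\in\dom q$ such that either $x\in C^i(q)$ and $q(x)(i)=0$, or $x\notin C^i[q]$ and $q(x)(i)=1$.
\end{enumerate}
If $q$ settles $C$ and $r\supseteq q$ is total, then $C^i(r)\ne R_i$ for all $i$, by (ii). Also, $C(r)\ne W$. This is clear if $C(q)\not\subseteq W$. Otherwise $C(r)\subseteq C[q]\subsetneq W$, because $C[q]$ is analytic.

Every condition $p$ has an extension that settles $C$. Each requirement, once met, stays met in extensions, so we may treat them one at a time. For (i), if $C[p]\not\subseteq W$, then some finite extension $q$ has $C(q)\not\subseteq W$. For (ii), fix $i$ and pick $x\notin\dom p$. If $x\notin C^i[p]$, extend $p$ by giving $x$ a value whose $i$th bit is $1$. If $x\in C^i[p]$, take a finite extension $q$ with $x\in C^i(q)$, and reset the $i$th bit of $q(x)$ to $0$. This does not affect $C^i(q)$.

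Start with a condition $p^*$ such that, for all $\sigma\in\om^{<\om}$ and $\tau\in2^{<\om}$, there are infinitely many $x\in U_\sigma$ with $p^*(x)$ extending $\tau$. Let $(c_\alpha)_{\alpha<\om_1}$ list $\baire$ in the order $<_L$. Let $p_\alpha$ be the $<_L$-least condition that extends $p^*\cup\bigcup_{\beta<\alpha}p_\beta$, has $c_\alpha$ in its domain, and, if $c_\alpha$ is a code for a scheme, settles that scheme. Let $r=\bigcup_\alpha p_\alpha$.

Being a code for a scheme is a $\Pi^1_1$ property. In terms of codes, settling a scheme is built from $\bSi^1_1$ statements by Boolean operations and number quantifiers. So both properties are $\Delta_1$, with parameters, over $L_{\om_1}$, the set of hereditarily countable sets. The recursion is therefore $\Sigma_1$ over $L_{\om_1}$, and the graph of $r$ is $\bSi^1_2$ (see \cite[Chapter 25]{Jec03}). Since $r$ is total, each $R_i$ is $\bDe^1_2$.

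By the choice of $p^*$ and the observation before Lemma \ref{lem:Bn}, each $\M_S$ eliminates quantifiers. This has two consequences. First, its existential relations are $\bDe^1_2$, so $\M_S\legen\BC$. Second, every $\Pi_1$ formula is equivalent in $\M_S$ to a countable conjunction of quantifier-free formulas, and so expresses a Borel property of the pairs $(x,r(x))$ given by its arguments. Hence every subset of $\baire$ in $\bSi(\M_S)$ has the form $C(r)$, for a scheme $C$ such that $C=C^i$ for all $i\notin S$.

It follows that $W\notin\bSi(\M_S)$, so $\BC\not\legen\M_S$. Likewise, if $i\in S\setminus T$, then $R_i\in\bSi(\M_S)\setminus\bSi(\M_T)$, so $\M_S\not\legen\M_T$. Finally, if $S\subseteq T$, then any copy of $\M_T$ computes both $S$ and $T$, and so computes its own reduct to the language of $\M_S$.
\end{proof}

We do not know how much determinacy Theorem \ref{thm:main}(2) really needs.

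\begin{question}
What is the consistency strength of the statement that no expansion is strictly between $\B$ and $\BC$?
\end{question}

\section{Borel structures that are not expansions}

In an expansion, every element is named by a real that a copy can read off. This is what makes the existential relations visible in $\bSi(\M)$. In this section we use a Borel structure whose elements reveal their names only at a higher level. As in \cite{AMSS24}, the intermediate structure is a disjoint union of $\B$ with a structure having few existential types.

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Let $P_*\subseteq\baire$ be $\bPi^1_2$ but not $\bSi^1_2$. For $(i,m)\in\om\times\om$, let $P_{(i,m)}=\{y:y(i)=m\}$. For each {\em label} $a\in\{*\}\cup(\om\times\om)$, choose a closed set $F_a\subseteq(\baire)^3$ such that
\[
y\in P_a\iff\forall w\,\exists z\ (y,w,z)\in F_a.
\]
By padding $w$ and $z$, we may assume that the set of witnesses $z$ for each $(y,w)$ is empty or infinite, and that for each $y$ infinitely many $w$ have a witness.

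Let $\F$ be the following forest. Its roots are the reals $y$. The children of $y$ are the triples $(y,a,w)$. The children of $(y,a,w)$ are the quadruples $(y,a,w,z)$ with $(y,w,z)\in F_a$. The language has the parent relation, predicates for the three levels, and, for each $a$, a predicate for the middle nodes labeled $a$. The disjoint union $\M=\B\sqcup\F$, with a predicate for each part, is a Borel structure. So $\B\legen\M\legen\BC$.

Suppose that $\M\legen\B$, and let $Y$ be a copy of $\B$ with listing $(g_n)$. Then $Y$ computes a copy of $\F$. We have $g_n\in P_*$ if and only if there is a root all of whose children with labels in $\{*\}\cup\{(i,g_n(i)):i\in\om\}$ have children. This is $\Sigma^0_3(Y)$. By Theorem \ref{thm:AKMS}, $P_*$ is defined in $\B$ by a $\Sigma_3$ formula with parameters. Since $\bSi(\B)=\bSi^1_1$, such a formula defines a $\bSi^1_2$ set, a contradiction.

It remains to show that $\BC\not\legen\M$. We claim first that $\F$ realizes only countably many existential types. Close a given tuple under parents. Record the resulting finite labeled forest, with the tuple marked, and record which of its middle nodes have children in $\F$. There are countably many possible records. If two tuples have the same record, then the correspondence between their closures extends to an embedding of any larger finite subforest. Indeed, we can send new roots to unused roots, new middle nodes to unused middle nodes that have children and have the right parent and label, and new bottom nodes to unused children. So the two tuples have the same existential type.

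Consider an existential formula about $\bar x\in\B$ and $\bar z\in\F$. In $\M$, it is equivalent to a finite disjunction of formulas $\varphi(\bar x)\wedge\psi(\bar z)$, where $\varphi$ and $\psi$ are existential formulas of $\B$ and of $\F$. Hence, for any $\Pi_1$ formula $\pi$, the set $\{\bar x:\M\models\pi(\bar x,\bar z)\}$ is Borel and depends only on the existential type of $\bar z$. By the claim, every subset of $\baire$ defined in $\M$ by a $\Sigma_2$ formula with parameters is then a countable union of projections of Borel sets, and so is analytic.

If $\BC\legen\M$, then $\B_1\legen\M$. The proof of Lemma \ref{lem:invariance}(2), using the listing given by the $\B$-part of a copy of $\M$, shows that every set in $\bSi(\B_1)=\bSi^1_2$ is defined in $\M$ by a $\Sigma_2$ formula with parameters. Not all such sets are analytic, so $\BC\not\legen\M$.
\end{proof}

\begin{thebibliography}{AKKMS23}

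\bibitem[AKKMS23]{AKKMS23}
Uri Andrews, Julia~F. Knight, Rutger Kuyper, Joseph~S. Miller, and Mariya~I. Soskova.
\newblock Expanding the reals by continuous functions adds no computational power.
\newblock {\em J. Symbolic Logic}, 88(3):1083--1102, 2023.

\bibitem[AKMS89]{AKMS89}
Chris Ash, Julia Knight, Mark Manasse, and Theodore Slaman.
\newblock Generic copies of countable structures.
\newblock {\em Ann. Pure Appl. Logic}, 42(3):195--205, 1989.

\bibitem[AMSS24]{AMSS24}
Uri Andrews, Joseph~S. Miller, Noah Schweber, and Mariya Soskova.
\newblock Complexity profiles and generic Muchnik reducibility.
\newblock {\em Adv. Math.}, 436, 2024.

\bibitem[CFH$^+$18]{CFH18}
Wesley Calvert, Andrey Frolov, Valentina Harizanov, Julia Knight, Charles McCoy, Alexandra Soskova, and Stefan Vatev.
\newblock Strong jump inversion.
\newblock {\em J. Logic Comput.}, 28(7):1499--1522, 2018.

\bibitem[Chi90]{Chi90}
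John Chisholm.
\newblock Effective model theory vs.\ recursive model theory.
\newblock {\em J. Symbolic Logic}, 55(3):1168--1191, 1990.

\bibitem[DGM16]{DGM16}
Rod Downey, Noam Greenberg, and Joseph~S. Miller.
\newblock Generic Muchnik reducibility and presentations of fields.
\newblock {\em Israel J. Math.}, 216(1):371--387, 2016.

\bibitem[IKS17]{IKS17}
Gregory Igusa, Julia~F. Knight, and Noah Schweber.
\newblock Computing strength of structures related to the field of real numbers.
\newblock {\em J. Symbolic Logic}, 82(1):137--150, 2017.

\bibitem[Jec03]{Jec03}
Thomas Jech.
\newblock {\em Set theory}.
\newblock Springer Monographs in Mathematics. Springer-Verlag, Berlin, third edition, 2003.

\bibitem[Kec95]{Kec95}
Alexander~S. Kechris.
\newblock {\em Classical descriptive set theory}, volume 156 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1995.

\bibitem[KMS16]{KMS16}
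Julia Knight, Antonio Montalb\'an, and Noah Schweber.
\newblock Computable structures in generic extensions.
\newblock {\em J. Symbolic Logic}, 81(3):814--832, 2016.

\bibitem[VW78]{VW78}
Robert Van~Wesep.
\newblock Wadge degrees and descriptive set theory.
\newblock In {\em Cabal Seminar 76--77}, volume 689 of {\em Lecture Notes in Math.}, pages 151--170. Springer, Berlin, 1978.

\end{thebibliography}

\end{document}
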